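\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pa}{\partial}\newcommand{\pt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\gm}{\mathfrak{g}}\newcommand{\hm}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\jr}{\langle r\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A short proof of the Glassey conjecture on manifolds]
{A short proof of the three-dimensional Glassey conjecture on asymptotically flat manifolds}
\author{Claude}
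\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that the $3$-dimensional Glassey conjecture holds for small asymptotically flat perturbations of Minkowski space and for nontrapping asymptotically Euclidean manifolds. In the nontrapping case, we deduce the local energy estimate from decay in the mean, with no rate, using only a Morawetz multiplier and finite speed of propagation. This removes Mourre theory, resolvent estimates and frequency decompositions from the argument. The nonlinear part reduces to one estimate on unit shells.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns global small solutions of
\[
\Box_\gm u=\sum_{\al=0}^3 a_\al(u)|\pa_\al u|^p,\qquad p>2,
\]
on asymptotically flat space-times $(\R^{1+3},\gm)$. Their existence is the main theorem of Wang \cite{Wa}, and our aim is to prove it more simply.

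On Minkowski space $\R^{1+n}$, Glassey's conjecture predicts that $p=1+2/(n-1)$ is the threshold for small data global existence. Existence above this power is due to Sideris \cite{Si} for radial data and $n=3$, to Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for general data and $n=2,3$, and to Hidano, Wang and Yokoyama \cite{HWY} for radial data in higher dimensions. For blow up at and below it, see Zhou \cite{Zh}.

The proof in \cite{Wa} follows Keel, Smith and Sogge \cite{KSS} in combining local energy estimates with weighted Sobolev inequalities. For small perturbations, the local energy estimate comes from the multiplier method of Morawetz \cite{Mo68}, in the form of \cite{St,MS}. For nontrapping metrics it lies much deeper, and it is quoted in \cite{Wa} from Bony and H\"afner \cite{BH} and Sogge and Wang \cite{SW}. The argument of \cite{BH} rests on Mourre estimates, proved separately at low, intermediate and high frequencies. The later proof of the theorem in \cite{Wa2} also quotes \cite{BH}. Metcalfe, Sterbenz and Tataru \cite{MST} obtain the local energy estimate in greater generality, again through three frequency regimes, with Carleman estimates for the middle one. We use none of these results and prove all the local energy estimates that we need.

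We first describe the manifolds, which are those of \cite{Wa}. Write $r=|x|$, $\jr=(1+r^2)^{1/2}$, $\pa=(\pt,\nabla)$ and $m=\mathrm{Diag}(1,-1,-1,-1)$. Repeated indices are summed, Greek ones from $0$ to $3$ and Latin ones from $1$ to $3$. Fix $0<\rho_1<\rho_2$ with $\rho=\min(\rho_1,\rho_2-1)>0$. The smooth Lorentzian metric $\gm=g_{\al\be}dx^\al dx^\be$ satisfies one of two hypotheses. The first is
\begin{equation}\tag{H1}\label{H1}
\gm=m+g_1(t,r)+g_2(t,x),\qquad |\pa^a g_{i,\al\be}|\les_a\de\,\jr^{-\rho_i-|a|},
\end{equation}
with $\de$ small. The second is
\begin{equation}\tag{H2}\label{H2}
\gm=m+g_1(r)+g_2(x)=dt^2-\hm,\qquad |\nabla^a g_{i,jk}|\les_a\jr^{-\rho_i-|a|},
\end{equation}
where $\hm$ is a nontrapping Riemannian metric on $\R^3$: no unit speed geodesic stays bounded for $t\ge0$. In both cases $g_1$ is radial, so that it is invariant under spatial rotations. We put $\kappa=\de$ under \eqref{H1} and $\kappa=1$ under \eqref{H2}.

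With $\Box_\gm=|\gm|^{-1/2}\pa_\al|\gm|^{1/2}g^{\al\be}\pa_\be$ and smooth functions $a_\al$, the Cauchy problem is
\begin{equation}\label{pde}
\begin{cases}
\Box_\gm u=\sum_{\al=0}^3a_\al(u)|\pa_\al u|^p\equiv F_p(u),\\
u(0)=f_0,\quad \pt u(0)=f_1 .
\end{cases}
\end{equation}

Next we fix the norms. Let $Y=(\nabla,\Omega)$ with $\Omega=x\times\nabla$. We write $Y^a$ for a product of $|a|$ of these vector fields, and $Y^{\le k}v=(Y^av)_{|a|\le k}$. Set $B_R=\{r<R\}$,
\[
e[v]=|\pa v|^2+r^{-2}|v|^2,\qquad e_k[u]=\sum_{|a|\le k}e[Y^au],
\]
and
\begin{equation}\label{LE}
\|u\|_{LE_k}^2=\esssup_{t\ge0}\int_{\R^3}e_k[u]\,dx+\sup_{R\ge1}\frac1R\int_0^\infty\!\!\int_{B_R}e_k[u]\,dx\,dt .
\end{equation}
Up to a constant, this dominates the norm $LE_k$ of \cite{Wa}.

\begin{thm}[{\cite[Theorem 1.1]{Wa}}]\label{main}
Let $p>2$, and let $\gm$ satisfy \eqref{H1} or \eqref{H2}. There are $\ep_0,\de_0>0$ with the following property. If $\de\le\de_0$ in case \eqref{H1}, and if
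\[
\sum_{|a|\le2}\|\pa Y^au(0)\|_{L^2}=\ep\le\ep_0,\qquad f_0\in L^2,
\]
then \eqref{pde} has a unique solution $u\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$, and $\|u\|_{LE_2}\les\ep$.
\end{thm}

The main simplification concerns \eqref{H2}. For a free wave of energy $\cE$, let $N(R)$ be the integral of $e[u]$ over $[0,T]\times B_R$. The multiplier used for small perturbations also gives, for large ones,
\[
N(R)\les R\cE+N(R_0)
\]
with a fixed $R_0$. Suppose that the mean energy in $B_{R_0}$ over a time $\tau$ is always at most a fraction $\eta(\tau)$ of the total. Finite speed of propagation then gives
\[
N(R_0)\les\tau\cE+\eta(\tau)N(C\tau).
\]
The two inequalities close as soon as $\eta(\tau)\to0$. No rate is needed, so a compactness argument suffices.

\begin{rem}
Besides standard linear theory, we quote three classical facts, stated in Section \ref{sec-nt}: the absence of positive eigenvalues, propagation of singularities, and the RAGE theorem. All three are qualitative, and all three hold for trapping metrics as well. The results of \cite{Wa} for higher dimensions and for radial data are not treated here.
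\end{rem}

\begin{rem}
Deducing qualitative local decay from spectral information goes back to Lax and Phillips \cite{LP}. Morawetz \cite{Mo66} showed, using Huygens' principle, that uniform local decay improves itself. The closest precedent we know is the work of Rodnianski and Tao \cite{RT}. They use the RAGE theorem for the medium energies in a global smoothing estimate for the Schr\"odinger equation on compact perturbations of $\R^3$. We have not found the argument of Lemma \ref{lem-LE}, which treats all frequencies at once, in the literature. The passage to higher order and the iteration are streamlined versions of those in \cite{KSS,Wa,Wa2}.
\end{rem}

Section \ref{sec-Sob} contains the Sobolev-type estimates and Section \ref{sec-LE} the local energy estimates. Theorem \ref{main} is proved in Section \ref{sec-Gla}.

\section{Sobolev-type estimates}\label{sec-Sob}

Fix a radial $\zeta\in C_0^\infty(B_2)$ equal to $1$ on $B_1$. Hardy's inequality $\|v/r\|_{L^2}\le2\|\nabla v\|_{L^2}$, applied to $\zeta(2x/R)v$, gives
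\begin{equation}\label{Hardy}
\int_{B_R}r^{-2}|v|^2dx\les\int_{B_R}\big(|\nabla v|^2+R^{-2}|v|^2\big)dx .
\end{equation}

As in \cite{KSS,Wa}, decay in $r$ comes from Sobolev embedding on unit shells. We use it in the form of an algebra property. For $j\ge1$ let
\[
\Sigma_j=\{j-1\le r<j\},\qquad \|v\|_{(j)}=j^{-1}\|Y^{\le2}v\|_{L^2(\Sigma_j)} .
\]

\begin{lem}\label{lem-shell}
Uniformly in $j$,
\[
\|v\|_{L^\infty(\Sigma_j)}\les\|v\|_{(j)},\qquad \|vw\|_{(j)}\les\|v\|_{(j)}\|w\|_{(j)} .
\]
If $\Phi\in C^2(\R)$ and $\|v\|_{(j)}\le1$, then $\|\Phi(v)\|_{(j)}\les_\Phi1$. In particular, for $p>2$ and every $v$, we have $\||v|^p\|_{(j)}\les\|v\|_{(j)}^p$.
\end{lem}

\begin{proof}
The norm $\|\cdot\|_{(1)}$ is equivalent to that of $H^2(B_1)$. For $j\ge2$, write $x=r\omega$. Then $\pa_r=\omega\cdot\nabla$, $\nabla=\omega\pa_r-r^{-1}\omega\times\Omega$, and $dx\approx j^2\,dr\,d\omega$ on $\Sigma_j$. Hence $\|\cdot\|_{(j)}$ is uniformly equivalent to the $H^2$ norm on the cylinder $(j-1,j)\times\Sp^2$, and these cylinders are all isometric. On the ball and on the cylinder, $H^2\subset L^\infty\cap W^{1,4}$. The first three claims now follow from the product and chain rules, and the last one by homogeneity.
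\end{proof}

\section{Local energy estimates}\label{sec-LE}

We work with
\[
P=|\gm|^{1/2}\Box_\gm=\pa_\al G^{\al\be}\pa_\be,\qquad G^{\al\be}=|\gm|^{1/2}g^{\al\be}.
\]
Under either hypothesis (with $\de$ small), $G^{00}\approx1$, the matrix $(-G^{jk})$ is uniformly positive definite, and
\begin{equation}\label{G}
|\pa^a(G-m)|\les_a\kappa\jr^{-\rho-|a|}.
\end{equation}
We use the standard linear theory \cite[Chapter VI]{HoL}. For $k\ge0$, data in $H^{k+1}\times H^k$ and $F\in L^1_{loc}H^k$, the equation $\Box_\gm u=F$ has a unique solution in $CH^{k+1}\cap C^1H^k$. It obeys the energy inequality on bounded time intervals and propagates at bounded speed.

Let $S_T=[0,T]\times\R^3$. Implicit constants in this section are independent of $T$ and of small $\de$. Summing over dyadic annuli shows that, for $e\ge0$, $\sigma>0$ and $R_1\ge1$,
\begin{equation}\label{dyadic}
\int_{S_T\cap\{r\ge R_1\}}r^{-1-\sigma}e\les_\sigma R_1^{-\sigma}\sup_{R\ge1}\frac1R\int_0^T\!\!\int_{B_R}e .
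\end{equation}

\subsection{Asymptotically flat manifolds}
One computation serves both hypotheses. The multiplier is a smooth variant of that in \cite{St,MS}.

\begin{lem}\label{lem-mult}
Assume \eqref{H1} with $\de$ small, or \eqref{H2}. Let $v\in C^\infty(S_T)$ be real and compactly supported, and put $e=e[v]$. Then, for all $R\ge1$,
\begin{align}
\sup_{0\le t\le T}\int e\,dx&\les\|\pa v(0)\|_{L^2}^2+\int_{S_T}\Big(\kappa\jr^{-1-\rho}e+|Pv|e^{1/2}\Big),\label{energy}\\
\frac1R\int_0^T\!\!\int_{B_R}e&\les\sup_{0\le t\le T}\int e\,dx+\int_{S_T}\frac{\kappa\jr^{-\rho}e+r|Pv|e^{1/2}}{R+r}.\label{Mor}
\end{align}
\end{lem}

\begin{proof}
For a vector field $X=X^\ga\pa_\ga$ and a function $q$, the product rule gives
\begin{equation}\label{id}
Pv\,(Xv+qv)=\pa_\al J^\al-Q[G],
\end{equation}
where
\begin{align*}
J^\al&=G^{\al\be}\pa_\be v\,(Xv+qv)-\tfrac12X^\al G^{\be\ga}\pa_\be v\,\pa_\ga v,\\
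Q[G]&=G^{\al\be}\pa_\be v\,\big(\pa_\al X^\ga\pa_\ga v+q\pa_\al v+v\pa_\al q\big)-\tfrac12\pa_\ga(X^\ga G^{\al\be})\pa_\al v\,\pa_\be v .
\end{align*}
For $X=\pt$ and $q=0$ we have $J^0\approx|\pa v|^2$ and $|Q[G]|\les\kappa\jr^{-1-\rho}e$. With Hardy's inequality, this proves \eqref{energy}.

Now take $q=(R^2+r^2)^{-1/2}$ and $X=q\,x\cdot\nabla$. Since $q'=-rq^3$ and $(rq)'=R^2q^3$,
\[
-Q[m]=\tfrac12R^2q^3|\pa v|^2+r^2q^3\big(|\nabla v|^2-|\pa_rv|^2\big)+\tfrac12\nabla q\cdot\nabla(v^2).
\]
Since $-\Delta q=3R^2q^5$, an integration by parts and \eqref{Hardy} give
\[
-\int Q[m]\,dx\ge\frac12\int\big(R^2q^3|\pa v|^2+3R^2q^5v^2\big)dx\gtrsim\frac1R\int_{B_R}e\,dx .
\]
Moreover $|X|=rq\le1$, $|\pa X|\les q$ and $|\nabla q|\le q/r$. By \eqref{G},
\[
|Xv+qv|\les rq\,e^{1/2},\qquad|J^0|\les e,\qquad|Q[G-m]|\les\kappa q\jr^{-\rho}e .
\]
As $Q$ is linear in $G$ and $q\approx(R+r)^{-1}$, integrating \eqref{id} over $S_T$ gives \eqref{Mor}.
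\end{proof}

\subsection{Nontrapping asymptotically Euclidean manifolds}\label{sec-nt}
In this subsection we assume \eqref{H2}, so that $\Box_\gm=\pt^2-\Delta_\hm$. We use the following classical facts.

\begin{itemize}
\item[(a)] If $\hm$ is a smooth Riemannian metric on $\R^3$ with $|\nabla^a(\hm_{jk}-\de_{jk})|\les_a\jr^{-\rho-|a|}$ for some $\rho>0$, then $-\Delta_\hm$ has no positive $L^2$ eigenvalue (\cite{Do}; see also \cite{KT,IS}).
\item[(b)] If $\Box_\gm v=0$, the wave front set of $v$ is a union of null bicharacteristics \cite[Theorems 8.3.1 and 26.1.1]{Ho}. These project to the curves $(t,x(t))$, where $x(t)$ is a unit speed geodesic of $\hm$.
\item[(c)] (RAGE theorem, \cite[Theorem 5.8]{CFKS}.) Let $U(t)$ be a strongly continuous unitary group with no eigenvector, and set
\[
\Av_\tau K=\frac1\tau\int_0^\tau U(-t)KU(t)\,dt .
\]
If $K$ is compact, then $\|\Av_\tau K\|\to0$ as $\tau\to\infty$.
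\end{itemize}

Let $\cH$ be the complex Hilbert space $\dot H^1\times L^2$ with
\[
\|\phi\|^2=\int\big(|\nabla\phi_0|_\hm^2+|\phi_1|^2\big)dV_\hm ,
\]
and let $U(t)$ be the unitary wave group on $\cH$. It has no eigenvector. Indeed, if $U(t)\phi=e^{i\lambda t}\phi$, then $\phi_1=i\lambda\phi_0$ and $-\Delta_\hm\phi_0=\lambda^2\phi_0$. For $\lambda\ne0$ we have $\phi_0\in L^2$, and (a) applies. For $\lambda=0$, the vector $\phi$ is orthogonal to the dense subspace $C_0^\infty\times C_0^\infty$.

By Hardy's inequality, multiplication by a real $\chi\in C_0^\infty(\R^3)$ is bounded on $\cH$.

\begin{lem}[Decay in the mean]\label{lem-mean}
For every such $\chi$,
\[
\eta(\tau):=\sup_{\|\phi\|=1}\frac1\tau\int_0^\tau\|\chi U(t)\phi\|^2dt\longrightarrow0\qquad(\tau\to\infty).
\]
\end{lem}

\begin{proof}
We begin with the standard observation that $\chi U(t)\chi$ is compact for large $|t|$. Along a geodesic, $|\ddot x|\les\jr^{-1-\rho}|\dot x|^2$. So there is a closed ball $B\supset\operatorname{supp}\chi$, centered at $0$, outside which $\frac{d^2}{dt^2}|x|^2>0$. A geodesic that leaves $B$ therefore never returns. Among unit speed geodesics starting in $B$, the open conditions $x(T_0)\notin B$ thus increase with $T_0$, and by nontrapping they cover the unit sphere bundle over $B$. By compactness, there is one $T_0$ such that all these geodesics are outside $B$ for $|t|\ge T_0$.

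The wave with data $\chi\phi$ vanishes near $\{0\}\times(\R^3\setminus B)$. By (b), it is smooth near $\{t\}\times B$ when $|t|\ge T_0$. For such $t$, the closed graph theorem shows that $\chi U(t)\chi$ is bounded from $\cH$ to $H^2\times H^1$, and Rellich's theorem shows that it is compact on $\cH$. Rellich's theorem also shows that $\chi^*-\chi$ is compact, because
\[
(\chi\phi,\psi)-(\phi,\chi\psi)=\int\big(\phi_0\langle\nabla\chi,\nabla\bar\psi_0\rangle_\hm-\bar\psi_0\langle\nabla\chi,\nabla\phi_0\rangle_\hm\big)dV_\hm .
\]

Put $A=\chi^*\chi$ and $A_t=U(-t)AU(t)$, so that $\eta(\tau)=\|\Av_\tau A\|$. We have just seen that $A_tA_s$ is compact if $|t-s|\ge T_0$. Hence the self-adjoint operator $M=\frac1n\sum_{k=1}^nA_{kT_0}$ satisfies
\[
M^2=\frac1{n^2}\sum_{k=1}^nA_{kT_0}^2+K,\qquad K\text{ compact}.
\]
By the Cauchy--Schwarz inequality,
\[
\|\Av_\tau M\|^2\le\|\Av_\tau(M^2)\|\le\|A\|^2/n+\|\Av_\tau K\| .
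\]
Shifting the interval of integration gives $\|\Av_\tau(A-M)\|\le2nT_0\|A\|/\tau$. By (c), we conclude that $\limsup_{\tau\to\infty}\eta(\tau)\le\|A\|/\sqrt n$ for every $n$.
\end{proof}

\begin{lem}\label{lem-LE}
Assume \eqref{H2}. If $\Box_\gm u=0$ with data in $C_0^\infty$, then $\|u\|_{LE_0}\les\|\pa u(0)\|_{L^2}$.
\end{lem}

\begin{proof}
Let $e=e[u]$ and $\cE=\|\pa u(0)\|_{L^2}^2>0$. Conservation of energy and Hardy's inequality give $\int e\,dx\les\cE$ at all times. Fix $T$ and put $N(R)=\int_0^T\!\int_{B_R}e$, which is bounded in $R$. We must show that $N(R)\les R\cE$ for $R\ge1$.

\emph{Large balls are controlled by a fixed ball.} Let $R_0\ge1$, $R_j=2^jR_0$, and
\[
\Lambda=\sup_{R\ge1}\frac{N(R)}{R\cE+N(R_0)}<\infty .
\]
By \eqref{Mor}, with constants independent of $R_0$,
\begin{align*}
N(R)&\les R\cE+N(R_0)+\sum_{j\ge1}R_j^{-\rho}\frac{R}{R+R_j}N(R_j)\\
&\les\big(1+R_0^{-\rho}\Lambda\big)\big(R\cE+N(R_0)\big).
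\end{align*}
Thus $\Lambda\les1+R_0^{-\rho}\Lambda$. Fixing $R_0$ large, depending only on $\hm$, we get
\begin{equation}\label{out}
N(R)\les R\cE+N(R_0),\qquad R\ge1 .
\end{equation}

\emph{The fixed ball is controlled by a large ball.} Take $\chi=1$ on $B_{R_0}$ in Lemma \ref{lem-mean}. Let $c\ge1$ bound the speed of propagation, and let $\tau\ge R_0$. The truncated data
\[
\phi^s=\zeta\big(x/(2c\tau)\big)\,\big(u(s),\pt u(s)\big)
\]
satisfy $\|\phi^s\|^2\les\int_{B_{4c\tau}}e(s,x)\,dx$, uniformly in $\tau$, since the gradient of the cutoff is $O(1/r)$. For $0\le t\le\tau$, we have $(u,\pt u)(s+t)=U(t)\phi^s$ on $B_{R_0}$. Therefore, by Hardy's inequality,
\[
\frac1\tau\int_s^{s+\tau}\!\!\int_{B_{R_0}}e\les\frac1\tau\int_0^\tau\|\chi U(t)\phi^s\|^2dt\les\eta(\tau)\int_{B_{4c\tau}}e(s,x)\,dx .
\]
Integrate over $s\in[0,T]$. The left side then dominates the part of $N(R_0)$ with $t\ge\tau$, and the remaining part is $O(\tau\cE)$. Using \eqref{out}, we obtain
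\[
N(R_0)\les\tau\cE+\eta(\tau)N(4c\tau)\les\tau\cE+\eta(\tau)\big(\tau\cE+N(R_0)\big),
\]
with constants independent of $\tau$. By Lemma \ref{lem-mean}, we can fix $\tau$ so large that the last term is absorbed. Then $N(R_0)\les\cE$, and \eqref{out} finishes the proof.
\end{proof}

\subsection{Higher order estimates}

\begin{lem}\label{lem-high}
Assume \eqref{H1} with $\de$ small, or \eqref{H2}. If $\Box_\gm u=F$ and $u(0)\in L^2$, then
\begin{equation}\label{high}
\|u\|_{LE_2}\les\|\pa Y^{\le2}u(0)\|_{L^2}+\|Y^{\le2}F\|_{L^1_tL^2_x}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $F=0$ and that the data are in $C_0^\infty$. Write $e_2=e_2[u]$ and $D=\|\pa Y^{\le2}u(0)\|_{L^2}^2$.

For one of the fields $Y$, let $\pi=\mathcal L_Y\gm$ be the Lie derivative of the metric. Since $Y$ is divergence free,
\[
[Y,P]=\pa_\al b^{\al\be}\pa_\be,\qquad b^{\al\be}=|\gm|^{1/2}\big(\tfrac12g^{\al\be}g^{\mu\nu}-g^{\al\mu}g^{\be\nu}\big)\pi_{\mu\nu}.
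\]
For a translation, $\pi$ is a derivative of $g_1+g_2$. For a rotation, $\pi=\mathcal L_Yg_2$, because $m+g_1$ is invariant. In both cases $|\pa^ab|\les_a\kappa\jr^{-1-\rho-|a|}$, and $Y'b$ obeys the same bounds for any of the fields $Y'$. Now
\[
PYu=-[Y,P]u,\qquad PY'Yu=-Y'[Y,P]u-[Y',P]Yu,
\]
and $[Y,\pa_\al]$ is a constant combination of the $\pa_j$. Second time derivatives are removed by the bound $|\pt^2v|\les|Pv|+|\pa\nabla v|+|\pa v|$, used first for $v=u$ and then for $v=Yu$. This gives
\[
|PY^au|\les\kappa\jr^{-1-\rho}e_2^{1/2},\qquad|a|\le2 .
\]

Let $Z<\infty$ denote the right side of \eqref{LE} for $k=2$, with time restricted to $[0,T]$. Apply Lemma \ref{lem-mult} to each $Y^au$, and then use \eqref{dyadic}. For every $R_1\ge1$ we get
\begin{equation}\label{Z}
Z\les D+\kappa\int_{S_T}\jr^{-1-\rho}e_2\les D+\kappa\int_0^T\!\!\int_{B_{R_1}}e_2+\kappa R_1^{-\rho}Z .
\end{equation}
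Under \eqref{H1}, take $R_1=1$. Then $Z\les D+\de Z$, so $Z\les D$ for small $\de$.

Under \eqref{H2}, fix $R_1$ so large that the last term in \eqref{Z} is absorbed. By \eqref{Hardy} and interior elliptic regularity,
\[
\int_{B_{R_1}}e_2\,dx\les\|u\|_{H^3(B_{R_1})}^2+\|\pt u\|_{H^2(B_{R_1})}^2\les\int_{B_{2R_1}}\big(e[u]+e[\Delta_\hm u]\big)dx .
\]
Both $u$ and $\Delta_\hm u$ are free waves of energy $O(D)$. So Lemma \ref{lem-LE} bounds the time integral of the right side by $CD$, and again $Z\les D$. Letting $T\to\infty$ proves \eqref{high} in this case.

General data are approximated by cutting off with $\zeta(x/n)$ and convolving with a radial mollifier. Both operations commute with $\Omega$, and
\[
\jr^{-1}|Y^{\le2}u(0)|\les|u(0)|+|\nabla Y^{\le1}u(0)|\in L^2 .
\]
Hence the approximations converge in $H^3\times H^2$ and in the data norm of \eqref{high}, and the estimate passes to the limit.

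Finally, the solution with zero data and source $F$ is $\int_0^tw_s(t)\,ds$, where $w_s$ is the free wave with data $(0,F(s)/g^{00}(s))$ at time $s$. The hypotheses are invariant under time translation, and $Y^{\le2}(1/g^{00})$ is bounded. So \eqref{high} follows from the homogeneous case and Minkowski's inequality.
\end{proof}

\section{Glassey conjecture with dimension $3$}\label{sec-Gla}

We now prove Theorem \ref{main}. The data lie in $H^3\times H^2$. Put $u_0=0$, and let $u_{k+1}$ solve $\Box_\gm u_{k+1}=F_p(u_k)$ with data $(f_0,f_1)$.

\emph{Boundedness.} We claim that
\begin{equation}\label{NL}
\|Y^{\le2}F_p(u)\|_{L^1_tL^2_x}\les\|u\|_{LE_2}^p\qquad\text{if }\|u\|_{LE_2}\le1 .
\end{equation}
At almost every time, $\|u\|_{(j)}\le\|r^{-1}Y^{\le2}u\|_{L^2}\le1$ for all $j$. Lemma \ref{lem-shell} then gives $\|a_\al(u)\|_{(j)}\les1$, and so $\|F_p(u)\|_{(j)}\les\|\pa u\|_{(j)}^p$. Summing over the shells,
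\[
\|Y^{\le2}F_p(u)\|_{L^2}\les\sum_{j\ge1}j^{1-p}\Big(\int_{\Sigma_j}e_2[u]\,dx\Big)^{p/2}\les\|u\|_{LE_2}^{p-2}\int\jr^{1-p}e_2[u]\,dx .
\]
Integrating in time and using \eqref{dyadic} with $\sigma=p-2>0$ proves \eqref{NL}.

By Lemma \ref{lem-high} and \eqref{NL}, we have $\|u_{k+1}\|_{LE_2}\le C_1\ep+C_1\|u_k\|_{LE_2}^p$ as long as $\|u_k\|_{LE_2}\le1$. For $\ep_0$ small, induction gives $\|u_k\|_{LE_2}\le2C_1\ep\le1$ for all $k$.

\emph{Convergence.} By Lemma \ref{lem-shell}, the functions $u_k$ and $\pa u_k$ are uniformly bounded, and $F_p$ is a locally Lipschitz function of $(u,\pa u)$. Let $d_k(t)$ be the $H^1\times L^2$ norm of $(u_{k+1}-u_k,\pt u_{k+1}-\pt u_k)$ at time $t$. The energy inequality gives
\[
d_k(t)\le C_T\int_0^td_{k-1}(s)\,ds,\qquad0\le t\le T,\quad k\ge1 .
\]
Hence $d_k\les_T(C_TT)^k/k!$ on $[0,T]$. For every $T$, the sequence $u_k$ therefore converges in $C([0,T];H^1)\cap C^1([0,T];L^2)$, and the limit $u$ solves \eqref{pde}. By weak lower semicontinuity, $\|u\|_{LE_2}\le2C_1\ep$.

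\emph{Regularity and uniqueness.} By \eqref{NL}, $F_p(u)\in L^1_tH^2$, so linear theory gives $u\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$. Any solution in this class is bounded on each $S_T$, together with its first derivatives. The difference of two such solutions therefore satisfies $d(t)\le C_T\int_0^td(s)\,ds$, where $d$ is its $H^1\times L^2$ norm as above. It vanishes by Gronwall's inequality. \qed

\end{document}
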